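\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PGLt}{\mathrm{PGL}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ev}{\varepsilon}

\begin{document}
\title[Hyperelliptic curves of odd genus via finite stabilizers]{The Chow ring of the stack of hyperelliptic curves of odd genus via finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the presentation, due to Fulghesu--Viviani and Di Lorenzo, of the integral Chow ring of the stack of hyperelliptic curves of odd genus. We show that the list of relations is complete by restricting to finite groups that fix a few explicit binary forms. We also determine the odd characteristics in which the presentation holds.
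\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
Let $\cl{H}_g$ be the moduli stack of smooth hyperelliptic curves of genus $g$ over a field $k$ of characteristic different from $2$. It is a smooth quotient stack \cite{AV}, so it has an integral Chow ring in the sense of \cite{EG,Tot}. This ring was found by Vistoli for $g=2$ \cite{Vis} and by Edidin and Fulghesu for all even $g$ \cite{EF}. For odd $g$ the answer was stated by Fulghesu and Viviani \cite{FV}. Their argument had a gap, and Di Lorenzo gave a new one in \cite{DL}.

The purpose of this paper is to give a short proof of the odd genus case, in the following form.

\begin{thm-no-num}
Let $g\geq 3$ be odd, and suppose that $2g(g+1)(2g+1)$ is invertible in $k$. Then
\[
A^*(\cl{H}_g)=\ZZ[\tau,c_2,c_3]/\bigl(4(2g+1)\tau,\ 8\tau^2-2g(g+1)c_2,\ 2c_3\bigr).
\]
\end{thm-no-num}

The hypothesis holds in characteristic $0$ and in every characteristic greater than $2g+1$. In \cite{DL} the only stated assumption is that the characteristic is not $2$, but ours cannot be weakened. In an odd characteristic $p$ dividing $g(g+1)(2g+1)$ the presentation is false, although it becomes true after inverting $p$ (proposition \ref{prop:excluded}).

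The hard part of the theorem is that there are no further relations. The stack $\cl{H}_g$ is a quotient of the complement of the discriminant in a space of binary forms, and the relations are the classes of the equivariant cycles supported on the discriminant. In \cite{FV} and \cite{DL} the discriminant is covered by the maps $(f_1,f_2)\mapsto f_1^2f_2$, and the pushforwards along all these maps have to be controlled. To do this at the prime $2$, Di Lorenzo constructs a presentation of $\cl{H}_g$ with group $\mathrm{GL}_3\times\Gm$ and computes with a maximal torus of that group, using also results of \cite{EF} and \cite{FV}.

We use neither these maps nor a new presentation. A relation must vanish on the classifying stack of any group that fixes a form with distinct roots, and we apply this remark to
\[
x^{2g+2}+y^{2g+2},\quad x(x^{2g+1}+y^{2g+1}),\quad y(x^{2g+1}+y^{2g+1}),\quad xy(x^{2g}+y^{2g}).
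\]
Their cyclic symmetries impose two congruences on the relations of the stack of branch divisors, and these determine $A^*(\cl{H}_g)$ modulo $c_3$. A group $\mu_2^3$ fixing the first form shows that all relations of $\cl{H}_g$ have even coefficients, which takes care of $c_3$. Besides the formal properties of equivariant Chow rings, we quote only the quotient presentation of \cite{AV} and the Chow ring of $\cl{B}\PGLt$.

Testing classes on finite groups is an old idea: see Mumford's computation of $\mathrm{Pic}(\cl{M}_{1,1})$ \cite{Mum} and Quillen's work on equivariant cohomology \cite{Qui}. The closest precedent we know is Zeng's computation of $K_0(\cl{H}_g)$ in characteristic $0$ \cite{Zen}, where further relations are also excluded by restricting to stabilizers of square-free forms. The ring there is torsion free and reduced, so its elements are determined by character values. The Chow ring is torsion in positive degree, and needs a different argument. The relations of section \ref{sec:first} are those of \cite[Proposition 5.2]{FV}, and they come from the locus of double roots, as in \cite{Vis}. From \cite{FV,DL} we also take the idea of working first with forms up to scalar, and the use of the equality $(2)\cap(c_3)=(2c_3)$.

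\subsection*{Description of contents}
Section \ref{sec:prelim} fixes the notation and states the results that we quote. In section \ref{sec:first} we find the generators and show that the stated relations hold. In section \ref{sec:stab} we bound the ideal of all relations, and in section \ref{sec:end} we deduce the theorem. Section \ref{sec:char}, which is not needed for the theorem, treats the excluded characteristics.

\section{Preliminaries on binary forms}\label{sec:prelim}
\noindent
Throughout the paper $k$ is a field of characteristic different from $2$, the integer $g\geq3$ is odd, and $n=g+1$.

\subsection{Equivariant Chow rings}
We use the basic theory of \cite{EG}: pullbacks, Chern classes, homotopy invariance, localization, the projection formula, and the fact that $A^*_G(X)$ depends only on $[X/G]$. We write $A^*_G$ for $A^*_G(\mathrm{Spec}\,k)$. For a smooth $G$-variety $X$, the following facts are standard (see \cite{EG,Tot,MV}).
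\begin{enumerate}
\item[(a)] If $\Gm$ acts trivially on $X$, then $A^*_{G\times\Gm}(X)$ is the polynomial ring over $A^*_G(X)$ on the first Chern class of the standard character.
\item[(b)] The complement of the zero section in an equivariant line bundle $L$ on $X$ has equivariant Chow ring $A^*_G(X)/(c_1(L))$.
\item[(c)] $A^*_{\mu_m^r}=\ZZ[u_1,\dots,u_r]/(mu_1,\dots,mu_r)$, where the $u_i$ are the first Chern classes of the standard characters.
\end{enumerate}
We also need the Chow ring of $\PGLt\simeq\mathrm{SO}_3$.

\begin{thm}[\cite{Pan}, \cite{MV}]\label{thm:pgl}
We have $A^*_{\PGLt}=\ZZ[c_2,c_3]/(2c_3)$, where the $c_i$ are the Chern classes of the adjoint representation.
\end{thm}

\subsection{Two quotient stacks}
Let $V_m$ be the space of binary forms of degree $2m$, with the action of $\PGLt$ given by
\[
A\cdot f=\det(A)^m f(A^{-1}(x,y)).
\]
The adjoint representation is $V_1$. Let $U\subset V_n$ be the open subscheme of forms with $2n$ distinct roots.

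\begin{thm}[{\cite[Corollary 4.7]{AV}}]\label{thm:AV}
We have $\cl{H}_g\simeq[U/\PGLt\times\Gm]$, where $(A,\nu)$ acts by $f\mapsto\nu^2A\cdot f$.
\end{thm}

(The exponent in \cite{AV} is $-2$; we have composed with the inversion of $\Gm$.) We denote by $\tau\in A^1(\cl{H}_g)$ the first Chern class of the character $\nu$.

Most of our work takes place on the stack of branch divisors
\[
\cl{D}=[U/G],\qquad G=\PGLt\times\Gm,\qquad (A,\lambda)\cdot f=\lambda\,A\cdot f .
\]
The letter $G$ always refers to this second action. Let $T\subset G$ be the torus of the elements $(\diag(s,1),\lambda)$, and let $t$ and $h$ be the first Chern classes of the characters $s$ and $\lambda$. Thus $A^*_T=\ZZ[h,t]$ and $A^*_G=\ZZ[h,c_2,c_3]/(2c_3)$.

The torus $T$ acts on the monomial
\[
e_i=x^{n+i}y^{n-i}\in V_n\qquad(-n\leq i\leq n)
\]
through the character $\lambda s^{-i}$, whose class is $h-it$. On the adjoint representation it has characters $s,1,s^{-1}$, so restriction from $G$ to $T$ is given by
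\begin{equation}\label{eq:res}
h\longmapsto h,\qquad c_2\longmapsto -t^2,\qquad c_3\longmapsto 0 .
\end{equation}

\section{The Chow ring of \texorpdfstring{$\cl{H}_g$}{Hg}: generators and two relations}\label{sec:first}
\noindent
In this section we show that $A^*(\cl{H}_g)$ is a quotient of $\ZZ[\tau,c_2,c_3]/I$, where
\[
I=\bigl(4(2g+1)\tau,\ 8\tau^2-2g(g+1)c_2,\ 2c_3\bigr).
\]
Since $U$ is open in a representation of $G$, the map $A^*_G\to A^*_G(U)$ is surjective. Hence
\[
A^*(\cl{D})=\ZZ[h,c_2,c_3]/J_{\cl{D}}
\]
for a homogeneous ideal $J_{\cl{D}}$, which contains $2c_3$ and is zero in degree $0$. The passage from $\cl{D}$ to $\cl{H}_g$ is a case of the formula for root gerbes \cite[Proposition 3.5]{CL}. We include the proof.

\begin{lm}\label{lm:gerbe}
We have $A^*(\cl{H}_g)=\ZZ[\tau,c_2,c_3]/J$, where the ideal $J$ is generated by the polynomials $F(2\tau,c_2,c_3)$ with $F\in J_{\cl{D}}$.
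\end{lm}
\begin{proof}
Let $G\times\Gm$ act on $U\times(\bA^1\setminus\{0\})$ by
\[
(A,\lambda,\nu)\cdot(f,z)=(\lambda\,A\cdot f,\ \lambda\nu^{-2}z).
\]
By (a) and (b), the equivariant Chow ring is $A^*(\cl{D})[\tau]/(h-2\tau)$. The map $(f,z)\mapsto z^{-1}f$ makes this scheme a torsor over $U$ under the subgroup $\{(1,\lambda,1)\}$, and the residual action of $(A,\nu)$ on $U$ is that of theorem \ref{thm:AV}. So the quotient stack is $\cl{H}_g$.
\end{proof}

\begin{prop}\label{prop:relations}
The ideal $J_{\cl{D}}$ contains
\[
\alpha=2(2g+1)h\qquad\text{and}\qquad\beta=2h^2-2g(g+1)c_2 .
\]
Consequently $I\subset J$.
\end{prop}

We deduce this from a lemma that will be used again in section \ref{sec:char}.

\begin{lm}\label{lm:transfer}
Let $\Sigma\subset\{-n,\dots,n\}$ be such that the linear subspace spanned by the $e_i$ with $i\notin\Sigma$ is disjoint from $U$, as a subscheme of $V_n$. Define $P,Q\in\ZZ[h,c_2]$ by
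\[
\prod_{i\in\Sigma}(h-it)=P(h,-t^2)+t\,Q(h,-t^2).
\]
Then $2P$ and $2Q$ belong to $J_{\cl{D}}$.
\end{lm}
\begin{proof}
The product is the $T$-equivariant class of the subspace, so it vanishes in $A^*_T(U)$. Let $B\subset G$ be the stabilizer of $[0:1]\in\PP^1$. As $G/B=\PP^1$ and $B/T\simeq\bA^1$, we have
\[
A^*_G(U\times\PP^1)\simeq A^*_B(U)\simeq A^*_T(U).
\]
Under this identification, pullback along $\pi\colon U\times\PP^1\to U$ is restriction from $G$ to $T$. The first Chern class of the tangent bundle of $\PP^1$ is $t$, because $T$ acts on the tangent line at $[0:1]$ through $s$. Therefore $\pi_*1=0$ and $\pi_*t=2$.

By \eqref{eq:res} we have $\pi^*P+t\,\pi^*Q=0$, and multiplying by $t$ gives $t\,\pi^*P-\pi^*(c_2Q)=0$. Pushing forward these two equations, we get $2Q=0$ and $2P=0$ in $A^*_G(U)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:relations}]
Take $\Sigma=\{g,g+1\}$. The remaining monomials are divisible by $y^2$, so lemma \ref{lm:transfer} applies. From
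\[
(h-gt)(h-(g+1)t)=h^2+g(g+1)t^2-(2g+1)ht
\]
we read off $2P=\beta$ and $2Q=-\alpha$. Setting $h=2\tau$ in $\alpha$, $\beta$ and $2c_3$ gives the three generators of $I$.
\end{proof}

\section{Restriction to finite stabilizers}\label{sec:stab}
\noindent
In this section we assume that $2g(g+1)(2g+1)$ is invertible in $k$, and we prove two upper bounds for the ideals of relations.

\begin{prop}\label{prop:cyclic}
We have $J_{\cl{D}}\subset(\alpha,\beta,\gamma,c_3)$, where
\[
\gamma=\bigl(h^2+g^2c_2\bigr)\bigl(h^2+(g+1)^2c_2\bigr).
\]
\end{prop}

\begin{prop}\label{prop:even}
Every polynomial in $J$ has even coefficients.
\end{prop}

Both rest on the following remark, which applies to either action of $\PGLt\times\Gm$ on $U$. If a subgroup $K$ fixes a form in $U(k)$, then $\cl{B}K\to\cl{B}(\PGLt\times\Gm)$ factors through the quotient stack of $U$. Hence \emph{every relation restricts to zero in $A^*_K$}.

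\subsection{Cyclic groups}
For $F\in\ZZ[h,c_2,c_3]$ and $j\in\ZZ$, set $\ev_j(F)=F(j,-1,0)\in\ZZ$. Direct substitution gives
\begin{equation}\label{eq:values}
\ev_j(\alpha)=\ev_j(\beta)=2j(2g+1)\qquad\text{for }j\in\{g,g+1\}.
\end{equation}

\begin{lm}\label{lm:congruence}
Let $F\in J_{\cl{D}}$ be homogeneous of degree $d>0$, and let $j\in\{g,g+1\}$. Then $2j(2g+1)$ divides $\ev_j(F)$.
\end{lm}
\begin{proof}
Let $l\in\{g,g+1\}$. The form
\[
e_j+e_{-l}=x^{n-l}y^{n-j}\bigl(x^{j+l}+y^{j+l}\bigr)
\]
has distinct roots, because $n-l$ and $n-j$ are $0$ or $1$ and $j+l$ is invertible in $k$. Embed $\mu_{j+l}$ in $T$ by $s\mapsto(\diag(s,1),s^j)$. It acts on $e_i$ through $s^{j-i}$, so it fixes this form.

By \eqref{eq:res}, restriction to $A^*_{\mu_{j+l}}=\ZZ[u]/((j+l)u)$ sends $(h,c_2,c_3)$ to $(ju,-u^2,0)$, and so it sends $F$ to $\ev_j(F)u^d$. It follows that $j+l$ divides $\ev_j(F)$. The two values of $j+l$ are $2j$ and $2g+1$. They are consecutive integers, hence coprime, so their product divides $\ev_j(F)$.
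\end{proof}

\begin{proof}[Proof of proposition \ref{prop:cyclic}]
Let $F\in J_{\cl{D}}$ be homogeneous of degree $d>0$. If $d=1$, then $F=mh$ and lemma \ref{lm:congruence} says that $2(2g+1)$ divides $m$, so $F\in(\alpha)$.

Suppose that $d\geq2$. By lemma \ref{lm:congruence} there is an additive map
\[
\rho\colon J_{\cl{D}}\longrightarrow\ZZ^2,\qquad
\rho=\left(\frac{\ev_g}{2g(2g+1)},\ \frac{\ev_{g+1}}{2(g+1)(2g+1)}\right).
\]
Multiplication by $c_2$ changes the sign of $\rho$, and \eqref{eq:values} gives
\[
\rho(\alpha)=\rho(\beta)=(1,1),\qquad\rho(h\alpha)=\rho(h\beta)=(g,g+1).
\]
These two vectors form a basis of $\ZZ^2$. So $\rho$ maps the degree $d$ part of $(\alpha,\beta)$ onto $\ZZ^2$: use $\beta$ and $h\alpha$ for $d=2$, use $c_2\alpha$ and $h\beta$ for $d=3$, and multiply by powers of $c_2$ for larger $d$. After subtracting an element of $(\alpha,\beta)$ from $F$, we may therefore assume that $\ev_g(F)=\ev_{g+1}(F)=0$.

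Write $F(h,c_2,0)=h^\delta\,\Phi(h^2,c_2)$, with $\delta\in\{0,1\}$ and $\Phi\in\ZZ[X,Y]$ homogeneous. Then $\Phi$ vanishes at $(g^2,-1)$ and at $((g+1)^2,-1)$. It is thus divisible by $(X+g^2Y)(X+(g+1)^2Y)$, and the quotient has integer coefficients because this product is monic in $X$. Hence $F\in(\gamma,c_3)$.
\end{proof}

\subsection{An elementary abelian group}
We now use the action of theorem \ref{thm:AV}.

\begin{proof}[Proof of proposition \ref{prop:even}]
Let $K\simeq\mu_2^3$ be the subgroup of $\PGLt\times\Gm$ generated by $-1\in\Gm$ and by the classes of
\[
\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
As $\Gm$ acts with weight $2$ and $n$ is even, $K$ fixes the form $x^{2n}+y^{2n}\in U(k)$. So $J$ lies in the kernel of the restriction map
\[
\ZZ[\tau,c_2,c_3]\longrightarrow A^*_K/(2)=\FF_2[\tau,u,v].
\]
The two matrices act on the basis $xy$, $x^2-y^2$, $x^2+y^2$ of $V_1$ with signs $(+,-)$, $(-,+)$, $(-,-)$. The Chern roots of $V_1$ are therefore $u$, $v$ and $u+v$, and the images $\bar c_2,\bar c_3$ of $c_2,c_3$ satisfy
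\[
X^3+\bar c_2X+\bar c_3=(X+u)(X+v)(X+u+v).
\]
In particular $\FF_2[\tau,u,v]$ is integral over $\FF_2[\tau,\bar c_2,\bar c_3]$. By transcendence degree, $\tau,\bar c_2,\bar c_3$ are algebraically independent over $\FF_2$. The kernel of the restriction map is thus $(2)$.
\end{proof}

\section{The Chow ring of \texorpdfstring{$\cl{H}_g$}{Hg}: proof of the theorem}\label{sec:end}
\noindent
We combine the two bounds, and then recall the geometric meaning of the generators.

\begin{thm}\label{thm:main}
If $2g(g+1)(2g+1)$ is invertible in $k$, then $J=I$. In other words,
\[
A^*(\cl{H}_g)=\ZZ[\tau,c_2,c_3]/\bigl(4(2g+1)\tau,\ 8\tau^2-2g(g+1)c_2,\ 2c_3\bigr).
\]
\end{thm}
\begin{proof}
We have $I\subset J$ by proposition \ref{prop:relations}. For the other inclusion, note that
\[
\gamma=\bigl(h^2-g(g+1)c_2\bigr)^2+(2g+1)^2h^2c_2 .
\]
For $h=2\tau$ this becomes
\[
\Bigl(2\tau^2-\tfrac{g(g+1)}{2}c_2\Bigr)\cdot\bigl(8\tau^2-2g(g+1)c_2\bigr)+(2g+1)\tau c_2\cdot4(2g+1)\tau,
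\]
which lies in $I$. Lemma \ref{lm:gerbe} and proposition \ref{prop:cyclic} now give $J\subset I+(c_3)$.

Write $F\in J$ as $F_0+c_3F_1$ with $F_0\in I$. Then $c_3F_1\in J$, so $F_1$ has even coefficients by proposition \ref{prop:even}. Hence $c_3F_1\in(2c_3)\subset I$, and $F\in I$.
\end{proof}

\begin{rmk}
The generators are the same as in \cite[Section 6]{DL}. Let $\pi\colon C\to\cl{H}_g$ be the universal curve, $W$ its Weierstrass divisor and $\eta\colon C\to C'$ its quotient by the involution. Let $\Theta$ be the relative tangent bundle of $C'$, so that $\eta^*\Theta=\omega_\pi^{-1}(W)$. The adjoint representation gives the direct image of $\Theta$ on $\cl{H}_g$, which equals $\pi_*\eta^*\Theta$ since $n>2$. If $\cl{L}$ is the line bundle of the character $\nu$, then $C$ is obtained by taking a square root of the universal form in $\Theta^{\otimes n/2}\otimes\cl{L}$, so $\cl{O}(W)=\eta^*\Theta^{\otimes n/2}\otimes\pi^*\cl{L}$. Therefore
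\[
c_i=c_i\bigl(\pi_*\omega_\pi^{-1}(W)\bigr),\qquad
\tau=c_1\Bigl(\pi_*\omega_\pi^{\otimes\frac{g+1}{2}}\bigl(\tfrac{1-g}{2}W\bigr)\Bigr).
\]
\end{rmk}

\section{The excluded characteristics}\label{sec:char}
\noindent
In this section we show that the hypothesis of theorem \ref{thm:main} is necessary. Difficulties in small characteristic have been noticed before in related computations: see \cite[Example 1.1]{CL}, and the observation in \cite{Zen} that in characteristic $3$ the cubes form a linear subspace of singular sextics, which gives an extra relation in $K_0(\cl{H}_2)$. We use subspaces of the same kind.

\begin{prop}\label{prop:excluded}
Suppose that the characteristic of $k$ is an odd prime $p$ dividing $g(g+1)(2g+1)$. Then:
\begin{enumerate}
\item $I\subsetneq J$, and $A^*(\cl{H}_g)$ is not isomorphic to $\ZZ[\tau,c_2,c_3]/I$;
\item $I$ and $J$ become equal after inverting $p$.
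\end{enumerate}
\end{prop}
\begin{proof}
The results of section \ref{sec:first} hold in every characteristic other than $2$, so $I\subset J$.

(1) Choose $j,l\in\{g,g+1\}$ with $p\mid j+l$. Then $p$ divides $2j(2g+1)$, so by \eqref{eq:values} the homomorphism
\[
\ZZ[\tau,c_2,c_3]\longrightarrow\FF_p,\qquad(\tau,c_2,c_3)\longmapsto(j/2,-1,0)
\]
vanishes on $I$. We show that it does not vanish on $J$.

Let $\Sigma$ be the set of $i\in\{-n,\dots,n\}$ with $i\not\equiv j\pmod p$. The indices outside $\Sigma$ are $-l,-l+p,\dots,j$. The corresponding monomials span the space of forms
\[
x^{n-l}y^{n-j}\varphi(x^p,y^p),\qquad\deg\varphi=(j+l)/p\geq1 .
\]
Over an algebraically closed field $\varphi(x^p,y^p)$ is a $p$-th power, so this space is disjoint from $U$. Lemma \ref{lm:transfer} gives a relation $2P(2\tau,c_2)\in J$, whose image in $\FF_p$ is the class of
\[
2P(j,-1)=\prod_{i\in\Sigma}(j-i)+\prod_{i\in\Sigma}(j+i).
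\]
The first product is prime to $p$. If $p\nmid j$, then $-j\in\Sigma$ and the second product is zero. If $p\mid j$, then $\Sigma=-\Sigma$ and the two products are equal. In both cases the sum is prime to $p$, so $J\neq I$. The last assertion follows because a noetherian ring is not isomorphic to a proper quotient of itself.

(2) A relation remains a relation after extending the base field, so we may assume that $k$ is algebraically closed. In section \ref{sec:stab} the hypothesis on the characteristic served only to ensure that the chosen forms have distinct roots, and we replace them as follows.

In lemma \ref{lm:congruence}, let $m$ be the largest divisor of $j+l$ prime to $p$. The subgroup $\mu_m\subset\mu_{j+l}$ fixes the form
\[
x^{n-l}y^{n-j}\prod_{r=1}^{(j+l)/m}(x^m-a_ry^m),
\]
which lies in $U$ when the $a_r$ are distinct and nonzero. Hence $m$ divides $\ev_j(F)$, and the conclusion of the lemma holds in $\ZZ[1/p]$.

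In proposition \ref{prop:even}, the group $K$ fixes $\prod_{r=1}^{n/2}(x^4+b_rx^2y^2+y^4)$, which lies in $U$ when the $b_r$ are distinct and different from $\pm2$. So that proposition holds as stated. The proofs of proposition \ref{prop:cyclic} and theorem \ref{thm:main} now apply unchanged with coefficients in $\ZZ[1/p]$.
\end{proof}

For example, let $g=p=3$. The extra relation is $2(4\tau^2+c_2)(4\tau^2+4c_2)(4\tau^2+16c_2)$. Together with $28\tau=0$, it shows that $c_2^3=0$ in $A^*(\cl{H}_3)/(3)$, whereas $\ZZ[\tau,c_2,c_3]/(I,3)$ is the polynomial ring $\FF_3[c_2]$.

\end{document}
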